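# A short proof that deliberation via matching has distortion 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munagala, Ye and Zhang proved that their deliberation-via-matching protocol has metric distortion 3. Their proof passes through several structural reductions to two bilinear programs, and ends with six LP dual certificates. We prove the same theorem, for the same protocol and parameters, by a chain of three elementary inequalities about one set of voters. We also give a short proof that every other choice of parameters is worse.

## 1. The theorem and its history

### The protocol

A set $V$ of $n$ voters and a finite set of candidates lie in a metric space with distance $d$. Locations may coincide. Each voter ranks the candidates by distance. The *social cost* of a candidate $X$ is $\mathrm{SC}(X)=\sum_{v\in V}d(v,X)$.

The protocol of [MYZ] has parameters $\lambda\in[1/2,1]$ and $w\ge0$. For each pair of distinct candidates $X,Y$, it takes an arbitrary maximum matching between the voters who prefer $X$ and those who prefer $Y$. Each matched pair of voters deliberates and *chooses* whichever of $X,Y$ has the smaller total distance to the two of them. All ties, in rankings and in deliberations, are broken arbitrarily.

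Let $n_{XY}$ be the number of voters who prefer $X$ to $Y$, and let $W_{XY}$ be the number of matched pairs that choose $X$. Put

$$f(XY)=\frac{n_{XY}+w\,W_{XY}}{n+w\min\{n_{XY},n_{YX}\}},\qquad\text{so that}\quad f(XY)+f(YX)=1.$$

The protocol outputs any member of the *weighted uncovered set* $\mathrm{WUS}_\lambda$. This is the set of candidates $A$ such that, for every $B\ne A$, either

- $f(AB)\ge1-\lambda$, or
- some third candidate $C$ has $f(AC)\ge1-\lambda$ and $f(CB)\ge\lambda$.

The *distortion* is the supremum of $\mathrm{SC}(A)/\min_B\mathrm{SC}(B)$ over all instances and all possible outputs $A$.

**Theorem 1** (the main theorem of [MYZ]). *Let $\lambda^*=(3-\sqrt3)/2$ and $w^*=\sqrt3-1$. With these parameters, for every instance, every choice of maximum matchings and every tie-breaking, $\mathrm{WUS}_{\lambda^*}$ is nonempty, and each of its members $A$ satisfies*

$$\mathrm{SC}(A)\le3\,\mathrm{SC}(B)\quad\text{for every candidate }B.$$

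*The factor 3 is attained, so the distortion is exactly 3.*

### Previous work

Without deliberation, the optimal distortion of a deterministic rule is 3 [ABEPS, GHS]. Deterministic rules that see only pairwise vote counts do strictly worse [CRTW]. Their optimal distortion lies between $3.1828$ and $1+2\sqrt2$ [LW]. The weighted uncovered set is due to Munagala and Wang [MW], who used it to obtain $2+\sqrt5$. The deliberation model is due to Goel, Goyal and Munagala [GGM], who obtained about $4.414$ with groups of two.

Theorem 1 is also the subject of Ye's thesis [Ye]. The only proof we know is the one in [MYZ, §§5.1–5.5 and Appendices A–B], which has these steps:

1. Pass to a continuum of voters and characterize the feasible distance triples.
2. Use supermodularity to reduce to counter-monotone instances.
3. Put the matchings in a normal form by exchange arguments.
4. Deform the instance until both constraints on $f$ are tight.
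5. Use convexity to reduce to two bilinear programs, with nine and seven voter types.
6. Enumerate the vertices and give six dual certificates.

### What is new

The contribution is the proof in Section 2. It uses none of these six steps and relies on no outside result. It works directly with the given voters and the given matchings.

The main new ingredient is Lemma 4: if $f(CB)\ge\lambda^*$, then on *every* set containing at least half the voters, the average distance to $C$ is at most $2\,\mathrm{SC}(B)/n$. Since this holds for every such set, we never need to know how the $\{A,C\}$ matching interacts with the $\{C,B\}$ matching. That interaction is what makes the original analysis long.

Section 3 is not needed for Theorem 1. It proves the companion statement that $(\lambda^*,w^*)$ is the unique optimal choice, which [MYZ] obtains from a plot of three explicit lower bounds.

## 2. Proof of Theorem 1

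Throughout this section $(\lambda,w)=(\lambda^*,w^*)$. For a nonempty set $S$ of voters, write

$$\operatorname{avg}_S(X)=\frac1{|S|}\sum_{v\in S}d(v,X).$$

Let $K(X,Y)$ be the set of voters who support $X$ against $Y$ *before or after* deliberation: those who prefer $X$ to $Y$, or belong to a pair of the $\{X,Y\}$ matching that chooses $X$. Then $|K(X,Y)|=n_{XY}+W_{XY}$. This set is a disjoint union of pairs that choose $X$ and single voters who prefer $X$, so

$$\sum_{v\in K(X,Y)}d(v,X)\ \le\sum_{v\in K(X,Y)}d(v,Y).\tag{1}$$

The values of the parameters matter only because they turn the threshold on $f$ into a majority condition on $K$. The equality case of the following lemma appears in [MYZ, §5.5].

**Lemma 2.** *The numbers $f(XY)-(1-\lambda)$ and $|K(X,Y)|-n/2$ have the same sign (positive, zero or negative).*

*Proof.* Let $\mu=\min\{n_{XY},n_{YX}\}$. Since $1-\lambda=w/2$ and $w^2/2=1-w$,

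$$(n+w\mu)\bigl(f(XY)-(1-\lambda)\bigr)=w\Bigl(n_{XY}+W_{XY}-\frac n2\Bigr)+(1-w)(n_{XY}-\mu).$$

If $n_{XY}\le n/2$, the last term vanishes. Otherwise both terms on the right are positive. ∎

**Lemma 3.** *If $|S|\ge n/2$, then $\mathrm{SC}(A)-\mathrm{SC}(B)\le n\operatorname{avg}_S(A)$ for all candidates $A,B$.*

*Proof.* Let $\alpha=\operatorname{avg}_S(A)$ and $\beta=\operatorname{avg}_S(B)$. Averaging the triangle inequality over $S$ gives $d(A,B)\le\alpha+\beta$. Hence every voter has $d(v,A)-d(v,B)\le\alpha+\beta$. Using this for the voters outside $S$,

$$\mathrm{SC}(A)-\mathrm{SC}(B)\le|S|(\alpha-\beta)+(n-|S|)(\alpha+\beta)=n\alpha-(2|S|-n)\beta\le n\alpha.\qquad∎$$

**Lemma 4.** *Suppose that $C=B$ or $|K(B,C)|\le n/2$. If $|S|\ge n/2$, then $n\operatorname{avg}_S(C)\le2\,\mathrm{SC}(B)$.*

*Proof.* For $C=B$ this follows from $n/|S|\le2$. Otherwise, put

$$b(v)=d(v,B),\qquad c(v)=d(v,C),\qquad r=\tfrac12d(B,C),\qquad e(v)=\max\{c(v)-r,\,0\}.$$

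By the triangle inequality, the larger of $b(v)$ and $c(v)$ is at least $r$, and $c(v)\le b(v)+2r$. Therefore

$$e(u)\le b(u)-r\ \text{ if $u$ prefers $C$},\qquad e(v)=c(v)-r\le b(v)+r\ \text{ if $v$ prefers $B$}.$$

The voters who prefer $B$ lie in $K(B,C)$, so there are at most $n/2$ of them and all are matched. The $\{B,C\}$ matching thus splits $V$ into blocks of three kinds. In each, $u$ prefers $C$ and $v$ prefers $B$.

- An unmatched voter $u$ has $e(u)\le b(u)-r$.
- A pair that chooses $C$ has $e(u)+e(v)\le c(u)+c(v)-r\le b(u)+b(v)-r$.
- A pair that chooses $B$ has $e(u)+e(v)\le b(u)+b(v)$.

The voters outside $K(B,C)$ are exactly the voters $u$ in blocks of the first two kinds. So there are at least $n/2$ such blocks, and summing over all blocks gives

$$\sum_{v\in V}e(v)\le\mathrm{SC}(B)-\frac{nr}2.$$

Finally, $c\le r+e$, $e\ge0$ and $n/|S|\le2$, so

$$n\operatorname{avg}_S(C)\le nr+2\sum_{v\in V}e(v)\le2\,\mathrm{SC}(B).\qquad∎$$

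**The upper bound.** Let $A\in\mathrm{WUS}_\lambda$ and $B\ne A$. By definition there is a candidate $C\ne A$ with $f(AC)\ge1-\lambda$, such that $C=B$ or $f(BC)\le1-\lambda$. Put $S=K(A,C)$. By Lemma 2, $|S|\ge n/2$, and either $C=B$ or $|K(B,C)|\le n/2$. Lemma 3, inequality (1) and Lemma 4 now give, in that order,

$$\boxed{\ \mathrm{SC}(A)-\mathrm{SC}(B)\ \le\ n\operatorname{avg}_S(A)\ \le\ n\operatorname{avg}_S(C)\ \le\ 2\,\mathrm{SC}(B).\ }$$

**A winner exists.** This is known [MW]; for completeness we give Landau's argument for kings in tournaments [La]. For $X\ne Y$, write $X\to Y$ if $f(XY)\ge1-\lambda$. Let $A$ have maximum out-degree, and suppose $B\ne A$ and $A\not\to B$. Then $f(BA)>\lambda\ge1-\lambda$, so $B$ has an out-neighbour that $A$ lacks, namely $A$ itself. By maximality, $A$ has an out-neighbour $C$ that $B$ lacks. Here $C\ne B$, because $A\not\to B$. So $f(AC)\ge1-\lambda$ and $f(CB)>\lambda$. Hence $A\in\mathrm{WUS}_\lambda$.

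**The factor 3 is attained.** Take two candidates at distance 1, with one voter at $A$ and three at $B$. The only matched pair is tied; let it choose $A$. Then $|K(A,B)|=2=n/2$, so $A\in\mathrm{WUS}_\lambda$ by Lemma 2. Also $\mathrm{SC}(A)=3$ and $\mathrm{SC}(B)=1$. This completes the proof of Theorem 1. ∎

**Remark.** By Lemma 2 and the existence argument, a winner can be found with no irrational parameters. Give $X$ one point for each rival $Y$ against which at least half the voters support $X$ before or after deliberation. Any candidate with the most points has cost at most three times the optimum.

**Sources of the techniques.** Lemma 3 is a triangle-inequality estimate in the style of [ABEPS]. Summing over the blocks of a matching appears in the two-candidate analysis of [MYZ, §4]. The inequality $c\le r+\max\{c-r,0\}$ is the standard way to bound a sum of largest values; see [OT].

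## 3. All other parameters are worse

The instances below are those of [MYZ, §5.6], adjusted to have finitely many voters. As there, the lower bound uses worst-case tie-breaking, and it holds for every choice of maximum matchings.

**Proposition 5.** *For every $(\lambda,w)\in[1/2,1]\times[0,\infty)$ other than $(\lambda^*,w^*)$, the distortion is greater than 3.*

*Proof.* Define

$$L(x)=\frac{x}{1+w\min\{x,1-x\}},\qquad U(x)=1-L(1-x).$$

Both are strictly increasing continuous bijections of $[0,1]$, and $L\le U$. If a fraction $x$ of the voters prefer $X$ to $Y$, then $L(x)\le f(XY)\le U(x)$. The lower value occurs when no pair chooses $X$, and the upper value when every pair does. Define $p\le q<1$ by

$$U(p)=L(q)=1-\lambda.$$

*Case 1: $p<1/4$.* Choose a rational $x\in(p,1/4)$. Take two candidates at distance 1, with a fraction $x$ of the voters at $A$ and the rest at $B$. All pairs are tied; let them choose $A$. Then $f(AB)=U(x)>1-\lambda$, so $A$ can win. The ratio $\mathrm{SC}(A)/\mathrm{SC}(B)$ is $(1-x)/x>3$.

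For the other cases, take rationals $0<x<y<1$ with $y>q$, and use the following electorate. The last two columns give the distances to $(A,B,C)$ in two different metrics.

| Fraction | Ranking | Metric I | Metric II |
|---|---|---|---|
| $x$ | $B\succ A\succ C$ | $(1,0,1)$ | $(2,0,2)$ |
| $y-x$ | $A\succ C\succ B$ | $(1,2,1)$ | $(1,1,1)$ |
| $1-y$ | $C\succ B\succ A$ | $(2,1,0)$ | $(3,1,1)$ |

Both metrics are realized in the $\ell_1$ plane:

- For I, put $A,B,C$ at $(0,0),(1,0),(1,1)$ and the three groups at $(1,0),(0,1),(1,1)$.
- For II, put $A,B,C$ at $(0,0),(1,1),(2,0)$ and the three groups at $(1,1),(1,0),(2,1)$.

In both, $f(AC)\ge L(y)>1-\lambda$. So $A$ can win whenever $f(BC)\le1-\lambda$.

*Case 2: $q>1/2$.* Use metric I with $x<q$. Every pair in the $\{B,C\}$ matching is tied; let it choose $C$. Then $f(BC)=L(x)<1-\lambda$. As $x\uparrow q$ and $y\downarrow q$,

$$\frac{\mathrm{SC}(A)}{\mathrm{SC}(B)}\longrightarrow\frac{2-q}{1-q}>3.$$

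*Case 3: $p\ge1/4$ and $q\le1/2$.* Use metric II with $x<p$. Then $f(BC)\le U(x)<1-\lambda$. As $x\uparrow p$ and $y\downarrow q$,

$$\frac{\mathrm{SC}(A)}{\mathrm{SC}(B)}\longrightarrow\frac{3+p-2q}{1-p}=3+\frac{4p-2q}{1-p}.$$

This exceeds 3 unless $p=1/4$ and $q=1/2$. In that event,

$$1-\lambda=\frac{1+w}{4+w}=\frac1{2+w}.$$

This gives $w^2+2w=2$, and hence $(\lambda,w)=(\lambda^*,w^*)$. ∎
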